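\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\newtheorem{defi}{Definition}[section]
\newtheorem{lem}[defi]{Lemma}
\newtheorem{ass}[defi]{Assumption}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{theo}[defi]{Theorem}
\newtheorem{rk}[defi]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dist}{\mathrm{dist}}

\title{Greedy quantization does not follow Zador's point density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A greedy quantization sequence adds one point at a time, so as to minimize the quadratic Wasserstein distance between a given law and the best reweighting of the points selected so far. We show that such sequences do not obey the empirical measure theorem of optimal quantization. On the line, we describe the limit points of their empirical measures in terms of a phase function. For Gaussian and many other usual laws, there is a continuum of limit points, none of them is Zador's measure, and no subsequence is asymptotically optimal. Zador's measure is recovered when each point is weighted by the cube root of the improvement it brought. In the plane, we construct a smooth compactly supported density for which the empirical measures of every greedy sequence diverge and stay away from Zador's measure.
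\end{abstract}
\maketitle

\section{Introduction}

\subsection{The distribution of greedy points}

Let $\mu$ be a probability measure on $\R^d$, with a density $h$ and a finite moment of order $2+\eta$ for some $\eta>0$. The \emph{distortion} of a finite set $A\subset\R^d$ is
\[
 D(A)=\int \dist(x,A)^2\,\dd\mu(x)=\min_{w}W_2^2\Big(\mu,\sum_{a\in A}w_a\delta_a\Big).
\]
The minimum runs over probability vectors, and is attained by sending each $x$ to its nearest neighbor in $A$. Let $D_N^*$ be the least distortion of a set of $N$ points. By Zador's theorem, $N^{2/d}D_N^*$ has a positive limit. The \emph{empirical measure theorem}~\cite[Theorem~7.5]{GL} states that, whenever sets $B_N$ of $N$ points satisfy $D(B_N)/D_N^*\to1$, their empirical measures converge weakly to \emph{Zador's measure}
\[
 \zeta(\dd x)=\frac{h(x)^{d/(d+2)}\,\dd x}{\int h^{d/(d+2)}} .
\]

Optimal sets must be recomputed for each $N$. A \emph{greedy sequence} avoids this: it is any sequence such that
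\[
 a_N\in\operatorname*{argmin}_{a\in\R^d}D(A_{N-1}\cup\{a\}),\qquad A_N=\{a_1,\dots,a_N\},\qquad A_0=\varnothing .
\]
Luschgy and Pag\`es~\cite{LP}, and El Nmeir, Luschgy and Pag\`es~\cite{ELP}, proved that such sequences exist and achieve the optimal order $D(A_N)=O(N^{-2/d})$. These works leave two finer questions open.
\begin{itemize}
\item Does the empirical measure $\hat\mu_N=\frac1N\sum_{k\le N}\delta_{a_k}$ converge to $\zeta$?
\item Is $A_N$ asymptotically optimal at least along a subsequence? The numerical experiments of~\cite{ELP} suggest this for the standard Gaussian law on $\R$.
\end{itemize}

The closest earlier result is due to Brancolini, Buttazzo, Santambrogio and Stepanov~\cite{BBSS}. They computed the greedy sequence for the distance $W_1$ and the uniform law on an interval, where the gaps are halved exactly, and found that it oscillates instead of behaving like optimal sets. Related oscillations occur for Kakutani-type splitting procedures~\cite{AH}. These examples are one-dimensional and exactly self-similar.

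We answer both questions in the negative for the usual laws on the line, including the Gaussian law (Theorem~\ref{theo:usual}), and for a smooth density in the plane (Theorem~\ref{theo:plane}). The conclusions hold however ties are broken. On the line, we also determine the form of the limit points of $\hat\mu_N$ for locally Lipschitz densities (Theorem~\ref{theo:limit}), and give weights which restore the convergence to $\zeta$ (Proposition~\ref{prop:weights}). Dimensions $d\ge3$ are not covered.

\subsection{Outline of the article}
Section~\ref{sec:gain} introduces the gain of a point and bounds the number of points with a given gain. The line is treated in Section~\ref{sec:line}, and the plane in Section~\ref{sec:plane}.

\subsection{Notation}
The norm $|\cdot|$ is Euclidean, $B(x,r)$ is the closed ball, and $|J|$ is the length of an interval $J$. We write $(s)_+=\max(s,0)$, and $\lceil s\rceil$ for the least integer not smaller than $s$. Weak convergence is tested against bounded continuous functions.

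\section{Gains of a greedy sequence}\label{sec:gain}

\subsection{Elementary properties}
The \emph{gain} of $a\in\R^d$ with respect to a nonempty finite set $A$ is
\[
 g_A(a)=D(A)-D(A\cup\{a\})=\int\big(\dist(x,A)^2-|x-a|^2\big)_+\dd\mu(x).
\]
The integrand is positive exactly on the convex set $\{x:|x-a|<\dist(x,A)\}$, which we call the \emph{cell} of $a$. We fix a greedy sequence. Its first point is the mean of $\mu$. We set $\Delta_1=+\infty$ and, for $N\ge2$,
\[
 \Delta_N=g_{A_{N-1}}(a_N)=\max g_{A_{N-1}} .
\]
The following facts will be used throughout.
\begin{enumerate}
\item The sequence $(\Delta_N)$ is nonincreasing, since $g_A$ decreases when $A$ grows. It is positive, since $\mu$ has infinite support. It tends to $0$, since $\sum_{N\ge2}\Delta_N\le D(A_1)$.
\item The closure of $\{a_N:N\ge1\}$ contains the support of $\mu$. Otherwise, some point of the support would keep a gain bounded away from $0$.
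\item A maximizer $a$ of $g_A$ is the $\mu$-centroid of its cell $V$. Indeed, the quadratic function $a'\mapsto\int_V(\dist(x,A)^2-|x-a'|^2)\dd\mu(x)$ lies below $g_A$ and agrees with it at $a$.
\end{enumerate}
For $\epsilon>0$, we write
\[
 n(\epsilon)=\#\{N:\Delta_N>\epsilon\},\qquad A(\epsilon)=A_{n(\epsilon)} .
\]

\subsection{A counting estimate}
The next lemma is a localized form of the averaging argument used in~\cite{LP,ELP} to obtain the rate of convergence.

\begin{lem}[Number of points above a threshold]\label{lem:count}
Let $K=\R^d$, or let $d=1$ and $K$ be an open half-line whose endpoint is a term of the sequence. Set $m(K)=\int_K(1+|x-a_1|)^{2+\eta}\dd\mu(x)$. There exists $N_K$ such that, for all $\epsilon>0$,
\[
 \#(A(\epsilon)\cap K)\le N_K+C\big(m(K)/\epsilon\big)^{d/(d+2)},
\]
where $C$ depends only on $d$ and $\eta$.
\end{lem}

\begin{proof}
Let $N_K$ be the index of the endpoint of $K$, or $N_K=1$ if $K=\R^d$. The function $\omega(x)=(1+|x-a_1|)^{-d(2+\eta)/2}$ is integrable. For $N\ge N_K$, put $r(x)=\dist(x,A_N)\le|x-a_1|$. If $|a-x|\le r(x)/2$, then $r(x)^2-|x-a|^2\ge3r(x)^2/4$ and $\omega(a)\ge c\,\omega(x)$. Integrating the inequality $g_{A_N}(a)\le\Delta_{N+1}$ against $\omega(a)\dd a$ therefore gives
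\[
 \int r^{d+2}\omega\,\dd\mu\le C\Delta_{N+1}.
\]
By H\"older's inequality,
\begin{equation}\label{eq:holder}
 \int_Kr^2\,\dd\mu\le C\,\Delta_{N+1}^{2/(d+2)}\,m(K)^{d/(d+2)} .
\end{equation}
Each later point which falls in $K$ lowers the left-hand side by exactly its gain.

Consider the indices $k>N_K$ such that $a_k\in K$ and $\Delta_k\in(\epsilon',2\epsilon']$. Applying~\eqref{eq:holder} just before the first of them, we see that there are at most $C(m(K)/\epsilon')^{d/(d+2)}$ such indices. It remains to sum over $\epsilon'=2^j\epsilon$, $j\ge0$.
\end{proof}

\section{Analysis of the empirical measure on the line}\label{sec:line}

\subsection{Limit points}
Throughout this section, $d=1$ and the following assumption holds.

\begin{ass}[Regularity]\label{ass:reg}
The density $h$ is positive and locally Lipschitz continuous on an open interval $I$, and vanishes outside $I$.
\end{ass}

We set $\rho=(h/16)^{1/3}$. This function is integrable by H\"older's inequality, and is proportional to the density of $\zeta$.

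A \emph{gap} is a bounded connected component of $\R\setminus A_N$, for some $N$. The sequence lies in $I$ by~(3), and is dense in $I$ by~(2). Hence each $x\in I^*=I\setminus\{a_N:N\ge1\}$ belongs to a strictly decreasing chain $J_0(x)\supset J_1(x)\supset\cdots$, made of all the gaps which contain it. Lemma~\ref{lem:split} below shows that
\[
 \lambda(x)=\lim_{k\to\infty}2^k|J_k(x)|
\]
exists in $(0,+\infty)$.

\begin{defi}[Phase]
The phase of the sequence at $x\in I^*$ is
\[
 \theta(x)=\log_2\big(\lambda(x)\rho(x)\big)\bmod1\ \in\R/\Z .
\]
\end{defi}

Let $w(s)=2^{\lceil s\rceil-s}$, viewed as a function from $\R/\Z$ to $[1,2)$. We call $\tau\in\R/\Z$ \emph{regular} if the set $\{\theta+\tau=0\}$ is Lebesgue negligible. All but countably many $\tau$ are regular.

\begin{theo}[Form of the limit points]\label{theo:limit}
Let $t_j\to+\infty$ be such that $t_j\to\tau$ in $\R/\Z$, and let $N_j$ satisfy
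\begin{equation}\label{eq:Nj}
 \Delta_{N_j+1}\le2^{-3t_j}\le\Delta_{N_j}.
\end{equation}
The measures $2^{-t_j}\sum_{k\le N_j}\delta_{a_k}$ are weakly relatively compact. Each of their limit points has the form $\rho(x)W(x)\dd x$, where
\[
 1\le W\le2,\qquad W=w(\theta+\tau)\quad\text{a.e. on }\{\theta+\tau\ne0\}.
\]
\end{theo}

Every index $N\geq 2$ satisfies~\eqref{eq:Nj} with $t=-\frac13\log_2\Delta_N$. Thus every limit point of $\hat\mu_N$ is proportional to a measure $\rho W\dd x$ as above. Conversely, for regular $\tau$, the choice $t_j=\tau+j$ and $N_j=n(2^{-3t_j})$ shows that
\[
 \nu_\tau(\dd x)=\frac{\rho(x)\,w(\theta(x)+\tau)\,\dd x}{\int\rho\,w(\theta+\tau)}
\]
is a limit point of $\hat\mu_N$.

\subsection{Divergence for usual laws}
The behavior of $h$ at one end of $I$ is enough to make the phase take all values.

\begin{ass}[Right tail]\label{ass:tail}
One of the following conditions holds.
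\begin{itemize}
\item[(a)] The interval $I$ is unbounded above, and $h=e^{-V}$ near $+\infty$, where $V$ is convex, of class $C^2$, and $V''/V'^2\to0$.
\item[(b)] The interval $I$ has a finite right endpoint, near which $\log h$ is Lipschitz continuous.
\end{itemize}
\end{ass}

Condition~(a) covers the Gaussian, exponential, Laplace and logistic laws, and the Gamma and Weibull laws with shape parameter at least $1$. Condition~(b) covers every positive Lipschitz density on a compact interval.

\begin{theo}[Failure of the empirical measure theorem]\label{theo:usual}
Under Assumptions~\ref{ass:reg} and~\ref{ass:tail}, every greedy sequence has the following properties.
\begin{itemize}
\item[(i)] The limit points $\nu_\tau$, for regular $\tau$, are pairwise distinct.
\item[(ii)] Every limit point $\nu$ of $\hat\mu_N$ satisfies
\[
 \operatorname*{ess\,sup}\frac{\dd\nu}{\dd\zeta}=2\operatorname*{ess\,inf}\frac{\dd\nu}{\dd\zeta}.
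\]
In particular, $\zeta$ is not a limit point.
\item[(iii)] We have $\liminf_{N\to\infty}D(A_N)/D_N^*>1$.
\end{itemize}
\end{theo}

\begin{rk}[A near resonance]
Under~(a), the proof shows that the phase is asymptotically shifted by $-2/(3\log2)\approx-0.962$ each time a new rightmost point appears. This number is irrational but close to an integer, so that the phase drifts slowly. This may explain why some subsequences look optimal in numerical experiments.
\end{rk}

\subsection{Reweighting by the gains}
The mean of $w(\theta(x)+\tau)$ over $\tau$ does not depend on $x$. This yields a substitute for the empirical measure theorem, with weights that the greedy algorithm computes anyway.

\begin{prop}[Weighted empirical measure theorem]\label{prop:weights}
Under Assumption~\ref{ass:reg}, every greedy sequence satisfies
\[
 \frac{\sum_{k=2}^N\Delta_k^{1/3}\delta_{a_k}}{\sum_{k=2}^N\Delta_k^{1/3}}\xrightarrow[N\to\infty]{}\zeta\qquad\text{weakly}.
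\]
\end{prop}

\subsection{Proofs}
The gain of a point $a$ in a gap $J$ depends only on $a$ and $J$. We denote its maximum over $a\in J$ by $G(J)$. Each gap $J$ is eventually split at a maximizer, and this happens at a step $N$ such that $\Delta_N=G(J)$.

\begin{lem}[Splitting of a gap]\label{lem:split}
Let $J$ be a gap of length $\ell$, on whose closure $\log h$ is $L$-Lipschitz continuous, with $L\ell\le1$. For all $x\in J\cap I^*$ and $y\in\overline J$, the limit $\lambda(x)$ exists in $(0,+\infty)$, and
\[
 e^{-L\ell}\le\frac{G(J)}{(\rho(y)\ell)^3}\le e^{L\ell},\qquad
 \dist_{\R/\Z}\big(\theta(x),\log_2(\rho(y)\ell)\big)\le2L\ell .
\]
\end{lem}

\begin{proof}
Let $J=(u,v)$ and $a\in J$. The cell of $a$ is $(\frac{u+a}2,\frac{a+v}2)$, and has length $\ell/2$. On this cell, the integrand of the gain is a tent function of height $(a-u)(v-a)$. Its Lebesgue integral is $\ell(a-u)(v-a)/4$, whose maximum is $\ell^3/16$. This gives the first estimate.

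Now let $a$ be the splitting point, and $c$ the midpoint of its cell. For $0\le s\le\ell/4$,
\[
 |h(c+s)-h(c-s)|\le Ls\,\big(h(c+s)+h(c-s)\big).
\]
Since $a$ is the centroid of the cell, it follows that $|a-c|\le L\ell^2/16$. Moreover, $a-\frac{u+v}2=2(a-c)$. Each new gap thus has length $\frac\ell2(1+\delta)$ with $|\delta|\le L\ell/4$. This length is at most $5\ell/8$, and $|\log(1+\delta)|\le L\ell/3$.

Along any chain of gaps starting from $J$, the absolute values of these logarithmic errors sum to at most $\frac{L\ell}3\sum_{k\ge0}(5/8)^k\le L\ell$. Therefore $\lambda(x)$ exists. As $|\log(\rho(x)/\rho(y))|\le L\ell/3$ and $4/(3\log2)<2$, the second estimate follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:limit}]
Let $b<b'$ be two terms of the sequence. For $x\in[b,b']\cap I^*$ and large $j$, let $J$ be the component of $\R\setminus A_{N_j}$ which contains $x$, and $J'$ the gap whose splitting created $J$. The lengths of $J$ and $J'$ tend to $0$ uniformly in $x$. Indeed, only finitely many gaps meeting $[b,b']$ exceed a given length, and the gaps that they create are eventually split.

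The gap $J'$ has already been split and $J$ has not, so~\eqref{eq:Nj} gives
\[
 G(J)\le2^{-3t_j}\le G(J').
\]
By Lemma~\ref{lem:split} and its proof, uniformly in $x$,
\[
 G(J)^{1/3}=(1+o(1))\rho(x)|J|,\qquad G(J')^{1/3}=(2+o(1))\rho(x)|J| .
\]
The function $W_j(x)=2^{-t_j}/(\rho(x)|J|)$ therefore satisfies
\[
 1-o(1)\le W_j\le2+o(1),\qquad\log_2W_j=-\theta-t_j+o(1)\pmod 1 .
\]
In particular, $W_j(x)\to w(\theta(x)+\tau)$ whenever $\theta(x)+\tau\ne0$.

Each component of $[b,b']\setminus A_{N_j}$ has mass $2^{-t_j}$ under $\rho W_j\dd x$. Hence, for every continuous function $\phi$,
\[
 2^{-t_j}\sum_{a\in A_{N_j}\cap[b,b']}\phi(a)=\int_b^{b'}\phi\,\rho\,W_j\,\dd x+o(1).
\]
Besides, Lemma~\ref{lem:count} with $\epsilon=2^{-3t_j-1}$ yields
\[
 \limsup_{j\to\infty}2^{-t_j}\#\big(A_{N_j}\setminus[b,b']\big)\le C\big(m((-\infty,b))^{1/3}+m((b',+\infty))^{1/3}\big),
\]
and the right-hand side vanishes as $b$ and $b'$ approach the ends of $I$. From any subsequence, we may extract a further one along which $W_j$ converges weakly-$*$ in $L^\infty$ on each compact subinterval of $I$. Its limit $W$ has the stated properties, and the last two displays give the weak convergence to $\rho W\dd x$.
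\end{proof}

\begin{lem}[Range of the phase]\label{lem:range}
Under Assumption~\ref{ass:tail}, the preimage by $\theta$ of every nonempty open arc of $\R/\Z$ has positive Lebesgue measure.
\end{lem}

\begin{proof}
Let $b_1<b_2<\cdots$ be the successive values of $\max A_N$. They tend to $\sup I$. Each $(b_n,b_{n+1})$ is a gap, and $b_{n+1}$ maximizes the gain among the points to the right of $b_n$.

We use the following observation. If $\sigma_{n+1}-\sigma_n$ converges to an irrational number $\alpha$, then every tail of $(\sigma_n)$ is dense modulo $1$, because $\sigma_{n+i}-\sigma_n\to i\alpha$ for each fixed $i$.

\emph{Case~(a), rightmost points.} Since $h$ is integrable, $V'>0$ near $+\infty$. Set $s=1/V'$ and
\[
 h_n(y)=h(b_n+s(b_n)y)/h(b_n),\qquad y\ge0 .
\]
As $s'\to0$, we have $s(b_n+s(b_n)y)/s(b_n)\to1$ locally uniformly in $y$. Hence $(\log h_n)'\to-1$ and $h_n(y)\to e^{-y}$, locally uniformly. By convexity, $h_n(y)\le e^{-y}$ for large $n$.

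Write $b_{n+1}=b_n+s(b_n)y_n$. Then $y_n$ maximizes
\[
 y\mapsto\int_{y/2}^{\infty}y(2x-y)h_n(x)\,\dd x .
\]
These functions are bounded by $2ye^{-y/2}$ and converge to it locally uniformly, hence uniformly on $[0,+\infty)$. The limit has the unique maximizer $2$, so $y_n\to2$. Consequently,
\begin{equation}\label{eq:ratio}
 \frac{s(b_{n+1})\rho(b_{n+1})}{s(b_n)\rho(b_n)}\longrightarrow e^{-2/3}.
\end{equation}

\emph{Case~(a), phase next to $b_n$.} Let $J_{n,0}\supset J_{n,1}\supset\cdots$ be the successive gaps with left endpoint $b_n$, and write $|J_{n,k}|=s(b_n)\ell_{n,k}$, so that $\ell_{n,0}=y_n$. Let $c(u)\in(0,u/2)$ be the centroid of $e^{-x}\dd x$ on $(0,u)$.

By~(3), $\ell_{n,k+1}$ is the centroid of $h_n$ on the interval with left endpoint $\ell_{n,k+1}/2$ and length $\ell_{n,k}/2$. If $\ell_{n,k}\to\ell_k>0$, then any limit point $\ell$ of $\ell_{n,k+1}$ solves $\ell=\ell/2+c(\ell_k/2)$. By induction, for each $k$,
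\[
 \ell_{n,k}\xrightarrow[n\to\infty]{}\ell_k,\qquad\ell_0=2,\qquad0<\ell_{k+1}=2c(\ell_k/2)<\ell_k/2 .
\]

Fix $k\ge2$, and set $\sigma_n=\log_2(\rho(b_n)|J_{n,k}|)$. By~\eqref{eq:ratio}, $\sigma_{n+1}-\sigma_n$ tends to $-2/(3\log2)$, which is irrational. For large $n$, Lemma~\ref{lem:split} applies to $J_{n,k}$ with $L=2/s(b_n)$. It shows that $\theta$ stays within $5\ell_k$ of $\sigma_n$ on $J_{n,k}\cap I^*$. Every arc longer than $10\ell_k$ thus has a preimage of positive measure. Since $\ell_k\to0$, the claim follows.

\emph{Case~(b).} Set $s(b)=\sup I-b$, and define $h_n$ and $y_n$ as above. Now $h_n\to1$ uniformly on $[0,1)$, and $h_n$ vanishes beyond $1$. The rescaled gain converges uniformly on $[0,1]$ to $y(1-y/2)^2$, so $y_n\to2/3$. The increments of $\sigma_n=\log_2(\rho(b_n)(b_{n+1}-b_n))$ then tend to the irrational number $-\log_23$. By Lemma~\ref{lem:split}, $\theta=\sigma_n+o(1)$ modulo $1$, uniformly on $(b_n,b_{n+1})\cap I^*$, and we conclude as before.
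\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:usual}]
Take two regular values, with real representatives $\tau<\tau'<\tau+1$. The ratio $w(\theta+\tau)/w(\theta+\tau')$ equals $2^{\tau'-\tau-1}$ when $\theta$ lies in the arc $(-\tau',-\tau)$, and equals $2^{\tau'-\tau}$ when $\theta$ lies in the complementary open arc. By Lemma~\ref{lem:range}, this ratio is not almost everywhere constant. This proves~(i).

Let $W$ be as in Theorem~\ref{theo:limit}. By Lemma~\ref{lem:range}, it takes values arbitrarily close to $1$, and arbitrarily close to $2$, on sets of positive measure. This proves~(ii).

Finally, assume that $D(A_N)/D_N^*\to1$ along a subsequence. Let $B_N=A_N$ for these indices, and let $B_N$ be an optimal set for the other indices. The empirical measure theorem, applied to $(B_N)$, makes $\zeta$ a limit point of $\hat\mu_N$. This contradicts~(ii), and proves~(iii).
\end{proof}

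\begin{proof}[Proof of Proposition~\ref{prop:weights}]
For a bounded continuous function $\phi$ and $t\ge0$, set
\[
 M_t=2^{-t}\sum_{k=2}^{n(2^{-3t})}\phi(a_k).
\]
This quantity is bounded in $t$, by Lemma~\ref{lem:count}. By Theorem~\ref{theo:limit}, $M_{j+\tau}\to\int\phi\rho\,w(\theta+\tau)$ as the integer $j$ grows, for almost every $\tau\in[0,1]$. Since $\int_0^1w=1/\log2$, dominated convergence and Ces\`aro's lemma give
\[
 \frac{\log2}T\int_0^TM_t\,\dd t\xrightarrow[T\to\infty]{}\int\phi\rho\,\dd x .
\]
Take $T=-\frac13\log_2\Delta_N$ with $N$ large. Then
\[
 \log2\int_0^TM_t\,\dd t=\sum_{k=2}^N\phi(a_k)\big(\min(1,\Delta_k^{1/3})-\Delta_N^{1/3}\big)=\sum_{k=2}^N\phi(a_k)\Delta_k^{1/3}+O(1),
\]
because $N\Delta_N^{1/3}$ is bounded by Lemma~\ref{lem:count}. Dividing by the same expression for $\phi=1$ completes the proof.
\end{proof}

\section{Divergence in the plane}\label{sec:plane}

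\subsection{Statement and construction}
On the line, distinct gaps evolve independently. In the plane, a single misplaced point changes the gains all around it. We show that this influence can be confined.

\begin{theo}[Divergence in the plane]\label{theo:plane}
There exists a compactly supported probability density of class $C^\infty$ on $\R^2$ such that, for every greedy sequence, $\hat\mu_N$ does not converge, $\zeta$ is not a limit point of $\hat\mu_N$, and $\liminf_{N}D(A_N)/D_N^*>1$.
\end{theo}

Multiplying a density by a constant does not change its greedy sequences, so we do not normalize densities in this section.

Let $\Lambda_0=\Z^2$, and let $\Lambda_{k+1}$ be obtained from the square lattice $\Lambda_k$ by adding the centers of its squares. Thus $\Lambda_k$ is a square lattice with spacing $s_k=2^{-k/2}$. We set
\[
 \gamma_k(a)=\int_{\R^2}\big(\dist(x,\Lambda_k)^2-|x-a|^2\big)_+\dd x,\qquad\epsilon_k=\frac{4^{-k}}{12}.
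\]
The construction rests on two lemmas. The first one says that a square lattice is refined into a square lattice. The second one allows us to prescribe the first points of the sequence.

\begin{lem}[Best position in a square lattice]\label{lem:square}
We have $\gamma_k\le\epsilon_k$, with equality exactly on $\Lambda_{k+1}\setminus\Lambda_k$.
\end{lem}

\begin{lem}[Prescribed initial points]\label{lem:seed}
Let $f_0\ge0$ be smooth and compactly supported, let $z_1,\dots,z_M$ be distinct points of $\Z^2$, and let $\delta\in(0,1/20)$. Set $Z=\{z_1,\dots,z_M\}$. There exists a smooth function $\beta\ge0$, supported within distance $\delta$ of $Z$, with the following properties:
\begin{itemize}
\item $\int\dist(x,Z)^2\beta(x)\,\dd x\le\delta$;
\item every greedy sequence for $f_0+\beta$ starts with $z_1,\dots,z_M$, and has $\Delta_M\ge1$.
\end{itemize}
\end{lem}

For $c\in\{1,2,3\}$, let $p_c=(100c,0)$ and $U_c=B(p_c,30)$. We take $f_0$ equal to $c$ on $U_c$, and $Z=\Z^2\cap(U_1\cup U_2\cup U_3)$. We fix $k_0$ such that $21s_{k_0}\le1/4$. Since $\gamma_0$ is continuous, periodic and vanishes on $\Z^2$, we may then fix $\delta\in(0,1/20)$ such that
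\begin{equation}\label{eq:delta}
 3\gamma_0(a)+\delta<\epsilon_{k_0}\qquad\text{whenever }\dist(a,\Z^2)\le2\delta .
\end{equation}
The density of Theorem~\ref{theo:plane} is, up to normalization, the function $h=f_0+\beta$ given by Lemma~\ref{lem:seed}.

\subsection{Proofs}

\begin{proof}[Proof of Lemma~\ref{lem:square}]
By scaling and symmetry, we may take $k=0$ and $a=(u,u')$ with $0\le u\le u'\le1/2$ and $u'>0$. We have
\[
 \gamma_0(a)=\iint\big(\varphi_u(x_1)+\varphi_{u'}(x_2)\big)_+\dd x_1\dd x_2,\qquad\varphi_u(x)=\dist(x,\Z)^2-(x-u)^2 .
\]
The function $\varphi_u$ is concave, with slope $2(u-i)$ on $[i-\frac12,i+\frac12]$ for $i\in\Z$. Its maximum is $\varphi_u(\frac12)=p:=u(1-u)$, and $\varphi_u(-\frac12)=-q$ with $q:=u(1+u)$.

Set $p'=u'(1-u')\in[p,\frac14]$. The function $\varphi_{u'}$ lies below the tent with apex $p'$ and slopes $2u'$ and $-2(1-u')$. For $t\le p$, we deduce that
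\[
 \int\big(t+\varphi_{u'}\big)_+\le\frac{(t+p')_+^2}{4p'}\le\big(t+\tfrac14\big)_+^2,
\]
since $y\mapsto(t+y)_+^2/y$ is nondecreasing for $y>\max(t,0)$.

Next, $\varphi_u$ lies below the minimum of its three affine pieces with slopes $2(1+u)$, $2u$ and $-2(1-u)$. For $u>0$, integration gives
\[
 6\gamma_0(a)\le6\int\big(\varphi_u+\tfrac14\big)_+^2\le\frac{(\frac14+p)^3}{p}-\frac{(\frac14-q)_+^3}{q}=:F(u).
\]
If $q\le1/4$, then $u\le1/4$, and expanding the cubes yields
\[
 F(u)=\frac1{32(1-u^2)}+\frac38+\frac{u^2}2+2u^4\le\frac1{30}+\frac38+\frac1{32}+\frac1{128}<\frac12 .
\]
By continuity, this bound on $6\gamma_0(a)$ also holds for $u=0$.

If $q>1/4$, then $u>1/5$ and $p>1/8$. The function $(\frac14+p)^3/p$ is increasing for $p\ge1/8$, and equals $1/2$ at $p=1/4$.

Hence $\gamma_0(a)<1/12$ unless $u=u'=1/2$. In that case, $\gamma_0(a)=\iint(\frac12-|y_1|-|y_2|)_+\dd y=1/12$.
\end{proof}

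\begin{proof}[Proof of Lemma~\ref{lem:seed}]
We construct $\beta=\sum_i\beta_i$ for $i=M,\dots,1$, in this order. Each $\beta_i$ is a smooth radial bump of large mass $m$ and radius $1/m$, centered at a point $z_i+O(1/m)$. For $m$ large, it is supported in $B(z_i,\delta)$ and satisfies $\int|x-z_i|^2\beta_i\le\delta/M$.

Let $i\ge2$. Set $f=f_0+\sum_{j>i}\beta_j$, $z=z_i$, $A=\{z_1,\dots,z_{i-1}\}$ and
\[
 q_a(x)=\dist(x,A)^2-|x-a|^2,\qquad g(a)=\int(q_a)_+f .
\]
The function $q_z$ is piecewise affine with nonzero gradients, so $\int_{\{|q_z|\le t\}}f\le Ct$ for all $t>0$. We also have $q_a-q_z=2\langle x-z,a-z\rangle-|a-z|^2$. The elementary inequality
\[
 (s+t)_+\le (s)_++t\mathbf 1_{\{s>0\}}+|t|\mathbf 1_{\{|s|\le|t|\}}
\]
then shows that, for $|a-z|\le1/4$,
\[
 g(a)-g(z)\le\langle v,a-z\rangle+C|a-z|^2,\qquad v=2\int_{\{q_z>0\}}(x-z)f(x)\,\dd x .
\]
We center $\beta_i$ at $z-v/(2m)$. For $|a-z|\le1/4$, the function $q_a$ is positive on the support of $\beta_i$, whence
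\[
 \int\big((q_a)_+-(q_z)_+\big)\beta_i=-\langle v,a-z\rangle-m|a-z|^2 .
\]
For $|a-z|>1/4$, this integral is at most $-m(\frac1{25}-\frac1{400})$, while $g$ is bounded independently of $m$. For $m$ large, $z$ is therefore the unique maximizer of the gain relative to $A$ for the density $f+\beta_i$. Moreover, its gain exceeds by at least $1$ that of every point outside $B(z,1/4)$.

The bumps $\beta_j$ with $j<i$, which are added afterwards, lie within distance $\delta$ of $A$. They add nothing to the gain on $B(z,1/4)$, and at most $\delta$ elsewhere. Thus $z$ remains the unique maximizer, with gain at least $1$.

Finally, we center $\beta_1$ so that the mean of $f_0+\beta$ is $z_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:plane}]
Fix a greedy sequence for $h=f_0+\beta$, and $c\in\{1,2,3\}$. Since $\Delta_M\ge1>3\epsilon_0$, all the sets $A_N$ considered below contain $Z$. We say that a ball $B\subset U_c$ is \emph{admissible at level $k$} if either $k\le k_0$, or $\beta$ vanishes on $B$.

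\emph{Step~1: local gains.} Let $B$ be admissible at level $k$, let $A_N\supset\Lambda_k\cap B$, and let $B(a,2s_k)\subset B$. We claim that
\begin{equation}\label{eq:local}
 g_{A_N}(a)\le c\epsilon_k,\qquad\text{with equality only if }a\in\Lambda_{k+1}\setminus\Lambda_k .
\end{equation}
For $x\in B(a,s_k)$, the nearest points of $\Lambda_k$ lie in $B$, so that $\dist(x,A_N)\le\dist(x,\Lambda_k)<s_k$. The cell of $a$ is convex, and contains $a$ unless it is empty. It is therefore contained in $B(a,s_k)$, and $f_0$ contributes at most $c\gamma_k(a)$ to the gain.

The contribution of $\beta$ is at most $\delta$. It vanishes if $\dist(a,Z)>2\delta$, and also if $\beta$ vanishes on $B$. Since $\gamma_k\le\gamma_0$, the claim follows from~\eqref{eq:delta} and Lemma~\ref{lem:square}.

Assume in addition that $a\in\Lambda_{k+1}\setminus\Lambda_k$ and that $A_N\cap B(a,2s_k)\subset\Lambda_{k+1}\setminus\{a\}$. Then equality holds in~\eqref{eq:local}. Indeed, the cell of $a$ relative to $\Lambda_k$ is the open square whose vertices are the midpoints of the four lattice edges around $a$. Such cells are disjoint for distinct centers. Hence $\dist(\cdot,A_N)=\dist(\cdot,\Lambda_k)$ on this cell, and $g_{A_N}(a)\ge c\gamma_k(a)=c\epsilon_k$.

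\emph{Step~2: one generation.} Let $B=B(p,R)$ be admissible at level $k+1$, hence also at level $k$, with $R>6s_k$. Assume that
\begin{equation}\label{eq:ind}
 A(c\epsilon_k)\cap B=\Lambda_k\cap B .
\end{equation}
Write $B^{(i)}=B(p,R-2is_k)$. By~\eqref{eq:local}, the steps with gain exactly $c\epsilon_k$ insert in $B^{(1)}$ only points of $\Lambda_{k+1}$. During these steps, each point of $(\Lambda_{k+1}\setminus\Lambda_k)\cap B^{(2)}$ keeps the gain $c\epsilon_k$ until it is inserted. All these points are thus inserted before the maximal gain drops below $c\epsilon_k$.

From then on, \eqref{eq:local} at level $k+1$ shows that no point of $B^{(3)}$ has a gain larger than $c\epsilon_{k+1}$. We conclude that
\[
 A_N\cap B^{(3)}=\Lambda_{k+1}\cap B^{(3)}\qquad\text{whenever }\Delta_{N+1}<c\epsilon_k\text{ and }\Delta_N>c\epsilon_{k+1}.
\]
In particular, \eqref{eq:ind} holds at level $k+1$ on $B^{(3)}$.

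\emph{Step~3: all generations.} By~\eqref{eq:local} with $k=0$ and $B=U_c$, the identity~\eqref{eq:ind} holds at level $0$ on $B(p_c,28)$. The total loss of radius from level $k$ on is $6\sum_{i\ge k}s_i<21s_k$. By Step~2, \eqref{eq:ind} holds at level $k_0$ on $B(p_c,7)$.

Set $p'_c=p_c+(\frac12,\frac12)$. The function $\beta$ vanishes on $B(p'_c,\frac12)$, so we may iterate Step~2 indefinitely from this ball. With $B_c=B(p'_c,\frac14)$, we obtain, for all $k>k_0$,
\begin{equation}\label{eq:final}
 A_N\cap B_c=\Lambda_k\cap B_c\qquad\text{whenever }\Delta_{N+1}<4c\epsilon_k\text{ and }\Delta_N>c\epsilon_k .
\end{equation}

\emph{Step~4: conclusion.} Let $\phi\ge0$ be continuous, supported in $B(0,\frac14)$, with integral $1$, and set $\phi_c=\phi(\cdot-p'_c)$. By convergence of Riemann sums, $\sum_{a\in\Lambda_k}\phi_c(a)\sim2^k$.

By~\eqref{eq:final}, the set $A(3\epsilon_k)$ coincides with $\Lambda_k$ on both $B_1$ and $B_2$. The set $A(\frac32\epsilon_k)$ coincides with $\Lambda_k$ on $B_1$ and with $\Lambda_{k+1}$ on $B_2$. Both sets have $O(2^k)$ points, by Lemma~\ref{lem:count}. Along these two subsequences, $\hat\mu_N(\phi_1)$ stays bounded away from $0$, while $\hat\mu_N(\phi_2)/\hat\mu_N(\phi_1)$ tends to $1$ and to $2$ respectively. Hence $\hat\mu_N$ does not converge.

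Assume now that $\hat\mu_N\to\zeta$ along a subsequence. The three sets $\{c\epsilon_k:k\ge0\}$ are disjoint. After a further extraction, there are thus two fixed values $c<c'$ whose sets never contain $\Delta_N$. By~\eqref{eq:final}, the ratio $\hat\mu_N(\phi_{c'})/\hat\mu_N(\phi_c)$ is then an integer power of $2$, up to a factor $1+o(1)$. But this ratio tends to
\[
 \zeta(\phi_{c'})/\zeta(\phi_c)=\sqrt{c'/c}\in(1,2),
\]
which is a contradiction. Thus $\zeta$ is not a limit point. The statement on $D(A_N)/D_N^*$ follows from the empirical measure theorem, as in the proof of Theorem~\ref{theo:usual}.
\end{proof}

\end{document}
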